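\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BB}{\overline{B}}

\title{Directed tile assembly at temperature $1$\\ without the pumping lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We give a short proof of the classification of the terminal assemblies of directed tile assembly systems at temperature $1$, the result which shows that these systems cannot carry out general computation. The established proof rests on a two-dimensional pumping lemma. Ours uses neither that lemma nor any other result on tile assembly. Its main tools are the Jordan curve theorem and K\H{o}nig's lemma.

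In this model, square tiles of finitely many types attach one at a time to a finite seed in $\Z^2$. One matching side suffices for a tile to attach, so growth can be controlled only by occupying positions. A system is directed when the final result does not depend on the choices made during growth. The classification says that this result is a doubly periodic grid, or else is obtained from finite assemblies by finite unions and at most two rounds of periodic repetition.

Doty, Patitz and Summers \cite{DPS} obtained such a description under a pumpability hypothesis. Meunier, Regnault and Woods \cite{MRW} proved a pumping lemma for paths that start at the seed. Meunier and Regnault \cite{MR20,MR21} then proved the three theorems stated below; in \cite{MR20} this takes more than twenty lemmas on top of \cite{MRW}. For a seed of one tile, a preprint of Durand-Lose, Hoogeboom and Jonoska \cite{DHJ} takes another route to a description by grids and combs. It finds an ultimately periodic path by superposing infinite paths, and then adds such paths to an automaton until the assembly is covered.

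Our proof has three ingredients which, as far as we know, are new. First, the sets of tiles that can stand in for the seed are closed under intersection (Lemma~\ref{lem:rigid}). This settles the bi-periodic case without any topology. Second, a periodic path that does not come from a period of the whole assembly ends in a \emph{cone}: a region attached by a single tile and made of disjoint translates of one piece (Lemma~\ref{lem:cone}). Third, every infinite path enters a cone, because a leftmost counterexample would yield another one further to the left (Lemma~\ref{lem:main}). Compactness then leaves finitely many cones, and one induction covers both the simply periodic and the aperiodic case.

Several other ideas are borrowed. Regrowing a periodic assembly from a single tile comes from \cite{DPS}, and our cones are essentially its combs with everything that grows on them. Obtaining $|T|^2$ from paths that repeat no tile type, excluding arcs wider than a period, and using sets that avoid their own translates all appear in \cite{MR20}. Visible glues, leftmost paths and workspaces come from \cite{MW,MRW}. Comparing two superposed infinite paths is the idea behind the co-growth of \cite{DHJ}. Lemma~\ref{lem:uturn} is a version of the U-turn arguments of \cite{MR15,MRW,IR}, and we prove it in full.

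We prove the three theorems for every finite seed, including the bound $|T|^2$ in the first. We do not reprove the pumping lemma of \cite{MRW}, which is quantitative and also applies to systems that are not directed.

\section{Definitions and main theorems}

\subsection{Abstract tile assembly model}

The model is due to Winfree \cite{Winfree}. Let $T$ be a finite set of \emph{tile types}, that is, unit squares with a glue on each side. A \emph{tile} is a position in $\Z^2$ together with a type. For tiles $x,y$ we write $y-x$ for the difference of their positions. Two adjacent tiles \emph{bind}, or form a \emph{bond}, if their common side carries matching glues of positive strength. Two tiles \emph{conflict} if they have the same position and different types. A set of tiles \emph{avoids} another if they have no position in common.

An \emph{assembly} is a nonempty set of tiles that has no conflict and is connected by its bonds. All our assemblies are thus $1$-stable, and connectivity always refers to bonds. A \emph{subassembly} is a subset that is itself an assembly.

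A \emph{tile assembly system} $(T,\sigma,1)$ has a finite assembly $\sigma$ as its \emph{seed}. An assembly is \emph{producible} if it is obtained from $\sigma$ by finitely or infinitely many additions of a tile that occupies an empty position and binds to a tile already present. It is \emph{terminal} if no such addition is possible. The system is \emph{directed} if it has exactly one producible terminal assembly. Throughout the paper, $(T,\sigma,1)$ is directed and $\alpha$ is this assembly. We use directedness only in the following form.

\begin{observation}\label{obs}
Every assembly that contains $\sigma$ is contained in $\alpha$.
\end{observation}

\begin{proof}
Each of its tiles lies in a finite subassembly containing $\sigma$. That subassembly is producible, and it can be grown into a terminal assembly, which must be $\alpha$.
\end{proof}

Let $\Pi=\{v\in\Z^2:\alpha+v=\alpha\}$ be the group of periods of $\alpha$. We call $\alpha$ \emph{bi-periodic}, \emph{simply periodic} or \emph{aperiodic} when $\Pi$ has rank $2$, $1$ or $0$ respectively.

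\begin{definition}
Finite assemblies have complexity $0$. For $i\geq1$, an assembly has complexity at most $i$ if it is a finite union of assemblies of the form $\bigcup_{k\in\N}(\beta+kv)$, where $v\in\Z^2$ may be zero and $\beta$ has complexity at most $i-1$.
\end{definition}

Here are the main theorems of \cite{MR20}. Complexities are upper bounds there too, and we make this explicit.

\begin{theorem}[Bi-periodic case]\label{thm:bi}
If $\alpha$ is bi-periodic, then $\alpha=\bigcup_{k,k'\in\Z}(\beta+ku+k'v)$ for two non-collinear vectors $u,v$ and an assembly $\beta$ with at most $|T|^2$ tiles.
\end{theorem}

\begin{theorem}[Simply periodic case]\label{thm:simple}
If $\alpha$ is simply periodic, then $\alpha=\bigcup_{k\in\Z}(\beta+kv)$ for a vector $v$ and an assembly $\beta$ of complexity at most $1$.
\end{theorem}

\begin{theorem}[Aperiodic case]\label{thm:aper}
If $\alpha$ is aperiodic, then it has complexity at most $2$.
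\end{theorem}

In all three cases, the positions that carry a given tile type therefore form a finite union of sets $a+\N u+\N v$.

\subsection{Paths}

A \emph{path} is a finite or infinite sequence $P=P_0P_1\ldots$ of tiles with distinct positions, each of which binds to the next. Its \emph{step} $i$ is the pair $P_iP_{i+1}$. We write $P_{\leq i}$, $P_{>i}$ and so on for its subpaths, and we also regard a path as a set of tiles. A \emph{tail} of an infinite path is a subpath $P_{\geq i}$.

An infinite path $B$ is \emph{periodic}, with \emph{period} $p\geq1$ and \emph{vector} $v$, if $B_{n+p}=B_n+v$ for all $n\in\N$. The same formula defines $B_n$ for $n<0$. The sequence $\BB=(B_n)_{n\in\Z}$ still has distinct positions, since each finite part of it is a translate of a part of $B$.

\begin{definition}
An infinite path of $\alpha$ is \emph{tame} if it shares infinitely many tiles with a periodic path of $\alpha$. Otherwise it is \emph{wild}.
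\end{definition}

Tameness depends only on a tail of the path.

\subsection{2D plane}

We draw a bond or a step as the unit segment between its two positions. Suppose that two paths share a step and then move to different positions. The one whose move comes first in the order left, straight, right \emph{turns left} from the other, and the other \emph{turns right}.

Let $\Gamma$ be an oriented simple polygonal curve whose two ends go to infinity. By the Jordan curve theorem, its complement consists of two open connected sets, its \emph{left side} and its \emph{right side}. An \emph{arc} is a simple polygonal curve that joins two points of $\Gamma$ and otherwise lies in one side. We use two standard consequences.
\begin{itemize}
\item[(J1)] Two arcs in the same side meet if their four endpoints alternate along $\Gamma$.
\item[(J2)] If an arc in the left side replaces the part of $\Gamma$ between its endpoints, the left side becomes strictly smaller.
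\end{itemize}

\section{Proof of the main theorems}

\subsection{Study of the periodic terminal assemblies}

\subsubsection{Replacing the seed}

Call a nonempty set $S\subseteq\alpha$ \emph{rigid} if every assembly that shares a tile with $S$ and has no conflict with $S$ is contained in $\alpha$. A rigid set need not be connected.

\begin{lemma}\label{lem:rigid}
\leavevmode
\begin{itemize}
\item[(a)] If $u\in\Pi$, then $\sigma+u$ is rigid. If $\sigma+u\subseteq\alpha$, then $u\in\Pi$.
\item[(b)] A subassembly of $\alpha$ that contains a rigid set is rigid.
\item[(c)] A nonempty intersection of two rigid sets is rigid.
\end{itemize}
\end{lemma}

\begin{proof}
If two assemblies share a tile and do not conflict, their union is an assembly. This proves (b). With Observation~\ref{obs}, it also shows that $\sigma$ is rigid, and hence so are its translates by periods. If $\sigma+u\subseteq\alpha$, then $\alpha-u$ contains $\sigma$, so $\alpha-u\subseteq\alpha$. Now $\alpha+u$ contains $\alpha$, hence $\sigma$, and so $\alpha+u=\alpha$.

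For (c), let $S,S'$ be rigid, and let $\delta$ be an assembly that shares a tile $x$ with $S\cap S'$ and has no conflict with $S\cap S'$. If $\delta\not\subseteq\alpha$, take a path of $\delta$ from $x$ whose last tile $z$ is its only tile outside $\alpha$. By rigidity, this path conflicts with both $S$ and $S'$. Only $z$ can do so, and therefore $z$ conflicts with a tile of $S\cap S'$, a contradiction.
\end{proof}

\subsubsection{A fundamental domain}

\begin{lemma}\label{lem:domain}
If $\Pi\neq\{0\}$, there is an assembly $\beta$ such that $\alpha$ is the disjoint union of the $\beta+u$ for $u\in\Pi$, only finitely many bonds of $\alpha$ leave $\beta$, and $\|u\|_1\leq|T|$ for each $u\in\Pi$ such that $\beta$ binds to $\beta+u$.
\end{lemma}

\begin{proof}
Call a tile $x$ a \emph{root} if $\{x\}$ is rigid. The set of roots is invariant under $\Pi$, and Lemma~\ref{lem:rigid} gives three facts.
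\begin{itemize}
\item \emph{There is a root.} Choose $u\in\Pi$ such that $\sigma+u$ avoids $\sigma$, and a shortest path $Q$ of $\alpha$ from $\sigma$ to $\sigma+u$. The rigid sets $\sigma$ and $Q\cup(\sigma+u)$ share exactly one tile.
\item \emph{A path of $\alpha$ between two roots consists of roots.} Each of its tiles cuts it into two rigid subpaths that share only this tile.
\item \emph{Two roots $x,y$ of the same type differ by a period.} The assembly $\alpha+(x-y)$ contains $x$, so it lies in $\alpha$, and so does $\sigma+(x-y)$.
\end{itemize}

By Zorn's lemma, take a maximal subassembly $\beta$ of $\alpha$ whose positions are distinct modulo $\Pi$. By maximality, every tile of $\alpha$ that binds to $\beta+\Pi$ belongs to $\beta+\Pi$. Hence $\alpha=\beta+\Pi$, and the translates of $\beta$ are disjoint. Each contains at least one root and at most $|T|$ roots.

Suppose that $x\in\beta$ binds to $y\in\beta+u$, with $u\in\Pi\setminus\{0\}$. This bond lies on a path from a root of $\beta$ to a root of $\beta+u$, so $x$ and $y$ are roots. There are thus finitely many such bonds. A path of $\beta$ from $y-u$ to $x$ consists of roots, so it has at most $|T|-1$ steps. As $y$ is adjacent to $x$, we get $\|u\|_1\leq|T|$.
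\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bi}]
Take $\beta$ from Lemma~\ref{lem:domain}, and let $u,v$ be a basis of $\Pi$. Since $\alpha$ is connected, the periods $w$ such that $\beta$ binds to $\beta+w$ generate $\Pi$. Two of them, $w$ and $w'$, are independent, and
\[|\beta|\leq[\Z^2:\Pi]\leq|\det(w,w')|\leq|T|^2.\qedhere\]
\end{proof}

\subsection{Study of the infinite paths}

\subsubsection{Pieces}

\begin{definition}
Let $\Lambda$ be a subgroup of $\Z^2$ containing $\Pi$. A \emph{$\Lambda$-piece} is a subassembly of $\alpha$ whose positions are distinct modulo $\Lambda$ and which is joined to the rest of $\alpha$ by finitely many bonds.
\end{definition}

Our goal is to show that a $\Lambda$-piece has complexity at most $2-\operatorname{rank}\Lambda$. Fix a $\Lambda$-piece $H$. Fix also a finite subassembly $K$ of $\alpha$ that contains $\sigma$, a tile of $H$, and both tiles of every bond leaving $H$. A subassembly of $\alpha$ that meets $H$ and avoids $K$ is then contained in $H$.

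A \emph{branch} is a path $P$ such that $P_0\in K$, $P_1\in H$ and $P_{\geq1}$ avoids $K$. By Observation~\ref{obs} applied to $K\cup P$, every branch lies in $\alpha$, and hence in $H$. In particular, a path that follows a branch for at least one step cannot first differ from it by a type alone: it has to turn left or right.

\begin{lemma}\label{lem:finite}
Two tiles of $H$ are joined by only finitely many paths of $H$.
\end{lemma}

\begin{proof}
Otherwise these paths cover infinitely many tiles of one type. Let $x$ be one of them, and let $L$ be a finite subassembly of $\alpha$ containing $\sigma$, $x$ and the two given tiles. Choose another one, $y$, so far away that $L+(y-x)$ avoids $L$. Cut one of the paths at $y$ into two parts $Q$ and $Q'$. Then $(L\cup Q)\cap(L\cup Q')=L\cup\{y\}$ is rigid, so $L+(y-x)\subseteq\alpha$. Thus $y-x\in\Pi\subseteq\Lambda$, which is impossible for distinct tiles of $H$.
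\end{proof}

\begin{lemma}\label{lem:translate}
If $P$ is tame and $P+u\subseteq\alpha$, then $P+u$ is tame.
\end{lemma}

\begin{proof}
Let $B\subseteq\alpha$ be a periodic path sharing infinitely many tiles with $P$. Let $L$ be a finite subassembly of $\alpha$ containing $\sigma$ and $P_0+u$. Some tail of $B+u$ avoids $L$. It meets the rigid set $L\cup(P+u)$ without conflict, so it lies in $\alpha$.
\end{proof}

\subsubsection{Growing on a periodic path}

Let $B$ be a periodic path of $H$, with period $p$ and vector $v$. Since $H$ contains all the tiles $B_0+kv$ with $k\in\N$, no nonzero multiple of $v$ lies in $\Lambda$. We show that $\BB$ must therefore conflict with $\alpha$, and that the translates of a conflict give tiles that disconnect $\alpha$.

\begin{lemma}\label{lem:cone}
There are a tile $q\in\{B_0,\ldots,B_{p-1}\}$ and an assembly $C$ with the following properties, for all large enough $k$.
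\begin{itemize}
\item[(a)] Every subassembly of $\alpha$ that contains $B_p$ and avoids $q$ lies in $C$.
\item[(b)] $C+kv$ is a connected component of $\alpha\setminus\{q+kv\}$. It contains a tail of $B$ and lies in $H\setminus K$.
\item[(c)] $C+kv=\bigcup_{j\in\N}(D+jv)$ for a $(\Lambda+\Z v)$-piece $D$. Every bond leaving one of the $D+jv$ contains a tile of $B$.
\end{itemize}
\end{lemma}

For such $k$, we call $C+kv$ a \emph{cone} and $q+kv$ its \emph{apex}.

\begin{proof}
Let $L$ be a finite subassembly of $\alpha$ containing $K$ and $B_0$. Since $L\cup B$ is rigid and $\BB+v=\BB$, we have:
\begin{itemize}
\item[($*$)] if an assembly $\gamma$ contains $B_p$ and has no conflict with $\BB$, and if $k\in\N$ is such that $\gamma+kv$ avoids $L$, then $\gamma+kv\subseteq\alpha$.
\end{itemize}
When $\gamma$ is finite, the condition on $k$ holds for all large $k$.

\emph{Choice of $q$.} A finite subassembly of $\alpha$ containing $\sigma$ and $B_p$ must conflict with $\BB$, since otherwise ($*$) would give $kv\in\Pi$ for large $k$. So there are paths of $\alpha$ that start at $B_p$ and conflict with $\BB$ at their last tile only. Call them \emph{collisions}. Each ends at the position of some $B_m$ with $m<0$. Choose a collision $Q$ with $m$ largest. Let $c\in\{0,\ldots,p-1\}$ be congruent to $m$ modulo $p$, so that $c\geq m+p$, and put $q=B_c$.

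For large $k$, all of $Q+kv$ except its last tile lies in $\alpha$ by ($*$), and the last tile conflicts with $B_{m+kp}$. A subassembly of $\alpha$ containing $\sigma$ and $B_{p+kp}$ is rigid, so it must conflict with $Q+kv$, that is, contain $B_{m+kp}$. Hence $B_{m+kp}$ separates $\sigma$ from $B_{>m+kp}$ in $\alpha$. Equivalently, $q+kv$ separates $\sigma$ from $B_{>c+kp}$ for all large $k$.

For these $k$, let $C_k$ be the component of $\alpha\setminus\{q+kv\}$ that contains $B_{>c+kp}$. Each tile of $\alpha$ is joined to $\sigma$ by a finite path, so it lies in only finitely many $C_k$. Thus, for large $k$, the set $C_k$ contains neither $q$ nor any tile at distance at most $1$ from $L$. It contains no tile of $B_{\leq c+kp}$ either, because $L\cup B_{<c+kp}$ is connected, contains $\sigma$ and avoids $q+kv$.

\emph{Every collision contains $q$.} Suppose that a collision $Q'$ avoids $q$. It ends at the position of some $B_{m'}$ with $m'\leq m$. For large $k$, all of $Q'+kv$ except its last tile lies in $\alpha$ by ($*$), and hence in $C_k$. So the last tile $B_a$ that $Q'$ shares with $\BB$ satisfies $a>c\geq m'+p$.

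Let $A$ be the part of $Q'$ from $B_a$ on, and let $A^\circ$ be $A$ without its two ends. Then $A$ and $A+v$ are arcs in the same side of $\BB$. Their endpoints alternate, since $m'<m'+p<a<a+p$. By (J1), $A^\circ$ and $A^\circ+v$ share a position. Hence, for large $k_0$, the union of the $A^\circ+kv$ over $k\geq k_0$ is a subassembly of $\alpha$. It avoids $B$ and meets every $C_k$ with $k\geq k_0$. So it lies in all of them, a contradiction.

\emph{Proof of (a) and (b).} Let $C$ be the union of all paths, in $\alpha$ or not, that start at $B_p$, avoid $q$ and have no conflict with $\BB$. Since every collision contains $q$, a subassembly as in (a) has no conflict with $\BB$. This proves (a).

For (b), we show that $C+kv=C_k$ for large $k$. The subassembly $C_k\cup B_{\geq p}$ is as in (a), so $C_k$ has no conflict with $\BB$. Neither has $C_k-kv$, which contains $B_p$ and avoids $q$. Hence $C_k-kv\subseteq C$. Conversely, translate by $kv$ one of the paths that define $C$. It starts in $C_k$. If a prefix of it lies in $C_k$, the next tile avoids $L$, so it lies in $\alpha$ by ($*$). It is not $q+kv$, so it lies in $C_k$. By induction the whole path does.

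\emph{Proof of (c).} The connected set $C_{k+1}$ avoids $q+kv$ and meets $C_k$, so $C_k+v=C_{k+1}\subseteq C_k$. Put $D=C_k\setminus C_{k+1}$. As no tile lies in infinitely many of these sets, $C_k$ is the disjoint union of the $D+jv=C_{k+j}\setminus C_{k+j+1}$. Every bond leaving $D+jv$ contains $q+(k+j)v$ or $q+(k+j+1)v$. The set $D$ is connected, because a path of $C_k$ from a tile of $D$ to $q+(k+1)v\in D$ cannot enter $C_{k+1}$. Finally, the $D+jv$ are disjoint subsets of $H$, whose positions are distinct modulo $\Lambda$. So the positions of $D$ are distinct modulo $\Lambda+\Z v$.
\end{proof}

\subsubsection{Visible steps}

A \emph{level} is a horizontal line at half-integer height. Given a branch $P$, draw the bonds of $K$ and the steps of $P$. Step $i$ of $P$ is \emph{visible} if it is the westernmost crossing of some level by this drawing. We then write $\ell_i$ for the half-line going west from its midpoint. We use this notion for two kinds of branches:
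\begin{itemize}
\item infinite branches that are bounded to the west;
\item finite branches whose last tile $e$ is a lowest tile of $K\cup P$. The \emph{floor} of such a branch is the curve that goes half a unit south from $e$ and then east forever.
\end{itemize}
Suppose that step $i$ is visible and points north. Let $\Gamma_i$ be the simple curve that comes from the west along $\ell_i$, follows the rest of $P$, and then follows the floor if $P$ is finite. Its left side $W_i$ is the \emph{workspace} of step $i$ (Figure~\ref{fig}). The set $K\cup P_{\leq i}$ is connected, misses $\Gamma_i$, and is attached to it from the right by the lower half of step $i$. So it lies in the right side and cannot block growth in $W_i$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.45]
\fill[blue!10] (0,4.5)--(4,4.5)--(4,5)--(8,5)--(8,-1.5)--(13,-1.5)--(13,8.7)--(0,8.7)--cycle;
\draw[dashed] (0,2.5) node[left]{$\ell_a$}--(3,2.5);
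\draw[dashed] (0,4.5) node[left]{$\ell_b$}--(4,4.5);
\draw[dashed] (8,-1)--(8,-1.5)--(13,-1.5) node[right]{floor};
\fill (2.7,0.2) rectangle (4.8,0.8);
\node at (5.5,0.5) {$K$};
\draw[very thick] (3,0.5)--(3,3)--(4,3)--(4,5)--(8,5)--(8,-1);
\draw[very thick,red,->] (5,5)--(5,7)--(6,7)--(6,8.4);
\node[red] at (6.8,7.7) {$B$};
\fill (3,2) circle (0.17) node[right]{$P_a$};
\fill (4,4) circle (0.17) node[right]{$P_b$};
\fill (8,-1) circle (0.17) node[left]{$e$};
\node at (10.5,5.5) {$W_b$};
\end{tikzpicture}
\caption{A finite branch with visible steps $a$ and $b$, the workspace $W_b$ (shaded), and the periodic path $B$ built in Lemma~\ref{lem:uturn}.}
\label{fig}
\end{figure}

\begin{lemma}\label{lem:work}
Let $P$ be a branch of either kind whose step $i$ is visible and points north.
\begin{itemize}
\item[(a)] On each higher level crossed by $P$, the westernmost crossing is a step $j>i$ of $P$ that points north.
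\item[(b)] Let $Q$ be a path that begins with step $i$ of $P$, meets $\ell_i$ only in that step, and turns left from $P$. After the turn, either $Q$ stays in $W_i$, or it first returns to $\Gamma_i$ at a later tile of $P$, or it first returns to $\Gamma_i$ on the floor, below $e$. In the first two cases, $P_{<i}$ followed by $Q$, stopped at its return if there is one, is a branch.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Far to the west, a higher level lies in $W_i$, and it stays there until its westernmost crossing. This crossing is therefore not in the right side, so it is a step $j>i$ of $P$. It has the left side of $\Gamma_i$ to its west, so it points north.

(b) The left turn takes $Q$ into $W_i$. It cannot return to $\ell_i$, nor to the part of $P$ that it has already followed. In the first two cases, the sequence described has distinct positions and avoids $K$ after its first tile. So it is a branch and lies in $\alpha$. In particular, it returns to $P$ without conflict.
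\end{proof}

\subsubsection{Pumping a U-turn}

A branch that is unbounded in every direction may have no visible step. We handle it by pumping a part of one of its prefixes.

\begin{lemma}\label{lem:uturn}
Let $P$ be a finite branch whose last tile $e$ is a lowest tile of $K\cup P$. Suppose that step $i$ is visible and points north, and that $P$ crosses $|T|^2$ levels above it. Then $H$ contains a periodic path $B$, of some period $p$, and a path from $B_p$ to $e$ that avoids $B_0,\ldots,B_{p-1}$.
\end{lemma}

\begin{proof}
For a finite branch, everything above the top of a curve $\Gamma_j$ lies in its left side. By (J2), it follows that
\begin{itemize}
\item[($\dagger$)] rerouting $\Gamma_j$ along an arc in $W_j$ cannot lower its top.
\end{itemize}

\emph{Removing detours.} A \emph{detour} is a path of $\alpha$ between two tiles of $P_{>i}$ that forms an arc in $W_i$. Rerouting $P$ along a detour gives a branch ending at $e$ with a strictly smaller workspace. It still satisfies the hypotheses, by ($\dagger$) and because $W_i$ misses $\ell_i$ and lies above the level of the floor. By Lemma~\ref{lem:finite}, we can reroute only finitely often. So we may assume that $P$ has no detour.

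By Lemma~\ref{lem:work}(a), step $i$ and the visible steps on the next $|T|^2$ levels all point north and occur in order of height. Two of them, $a<b$, carry the same pair of types. So step $b$ is the translate of step $a$ by a vector $v$ with positive second coordinate. The half-lines $\ell_i$ and $\ell_a$ are attached to $P_{\leq b}$ and miss $\Gamma_b$, so they lie in its right side. Hence $W_b\subseteq W_i$, and likewise $W_a\subseteq W_i$. As there is no detour, the second case of Lemma~\ref{lem:work}(b) cannot occur at step $a$ or at step $b$.

\emph{The path $P_{\geq a}+v$ turns left from $P_{\geq b}$.} Equivalently, we claim that $Q=P_{\geq b}-v$ turns right from $P_{\geq a}$. The path $Q$ begins with step $a$, meets $\ell_a$ only there, and ends below the level of the floor. It is shorter than $P_{\geq a}$ and is not a prefix of it, so it turns. If it turned left, it could not stay in $W_a$, so it would contain an arc in $W_a$ from $P$ to the floor. Rerouting $\Gamma_a$ along this arc gives a curve contained in the union of $\ell_a$, $Q$ and the floor. But $Q$ is strictly lower than the top of $P_{\geq b}$, and so are $\ell_a$ and the floor. This contradicts ($\dagger$).

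\emph{Pumping.} Put $p=b-a$. Define a sequence $B$ by $B_0\ldots B_p=P_a\ldots P_b$ and $B_{n+p}=B_n+v$. No tile of $B$ is lower than $e$. Let $d$ be the first index with $P_{a+d}+v\neq P_{b+d}$. Then $B_n=P_{a+n}$ for $n<d+p$, and $B_{d+p}=P_{a+d}+v$. So $B_{\geq p}$ follows $P_{\geq b}$ and leaves it by the same left turn as $P_{\geq a}+v$.

Suppose that $B_0\ldots B_n$ is a path that meets $\ell_a$ only in its first step, as is the case for $n=1$. Its translate $B_p\ldots B_{n+p}$ is a path that begins with step $b$, meets $\ell_b$ only there, and either follows $P$ or turns left from it. It never goes below $e$. By Lemma~\ref{lem:work}(b), it stays in $W_b$ after leaving $P$, and $P_{<b}B_p\ldots B_{n+p}$ is a branch. Since $\ell_a$ lies in the right side of $\Gamma_b$, it follows that $B_0\ldots B_{n+p}$ is a path of $H$ that meets $\ell_a$ only in its first step. By induction, $B$ is a periodic path of $H$. The required path from $B_p$ to $e$ is $P_{\geq b}$.
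\end{proof}

\begin{lemma}\label{lem:both}
If a branch $P$ is unbounded both to the north and to the south, then a translate of a tail of $P$ lies in a cone.
\end{lemma}

\begin{proof}
Fix a level $h$ above $K$. Choose $s_0$ such that $P_{\leq s_0}$ crosses $h$ and the $|T|^2$ levels on each side of it, and such that $P_{s_0}$ is strictly lower than $K\cup P_{<s_0}$. Let $P_t$ be a highest tile of $P_{\leq s_0}$, let $P_n$ be the first tile higher than $P_t$, and let $P_s$ be a lowest tile of $P_{\leq n}$. Then $t<s_0\leq s<n$.

Extend $P_t\ldots P_s$ by a half-line going north from $P_t$ and one going south from $P_s$. The path $P_s\ldots P_n$ meets this curve only at $P_s$. Reflecting the system if necessary, we may assume that it runs in the eastern side. The visible step of $P_{\leq n}$ on level $h$ then belongs to $P_{\leq s}$. If it points north, Lemma~\ref{lem:uturn} applies to $P_{\leq s}$. If it points south, the same lemma applies to $P_{\leq n}$ with north and south exchanged. In both cases we obtain a periodic path $B$ of $H$ and a path $R$ of $H$, avoiding $B_0,\ldots,B_{p-1}$, from $B_p$ to a tile $e$ of $P_{\geq1}$.

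Apply Lemma~\ref{lem:cone} to $B$. The path $R$ avoids $q$, so $q\neq e$. The tile $e$ cuts $K\cup P$ into two subassemblies that share only $e$: one contains $\sigma$ and the other is a tail of $P$. One of them avoids $q$, and its union with $R$ lies in $C$ by Lemma~\ref{lem:cone}(a). It is not the first, since $\sigma+kv\subseteq C+kv\subseteq\alpha$ would give $kv\in\Pi$. So a tail of $P$ lies in $C$.
\end{proof}

\subsubsection{Proving the remaining theorems}

\begin{lemma}\label{lem:main}
Let $H$ be a $\Lambda$-piece, where $\Lambda$ has rank $r$. Then every infinite path of $H$ is tame, and $H$ has complexity at most $2-r$.
\end{lemma}

\begin{proof}
We use downward induction on $r$. If $r=2$, then $H$ is finite. Let $r<2$, and choose $K$ as before.

\emph{Cones.} In Lemma~\ref{lem:cone}(c), the group $\Lambda+\Z v$ has rank $r+1$, so the induction hypothesis applies to the pieces $D+jv$. Hence every cone has complexity at most $2-r$. Moreover, an infinite path in a cone either meets $B$ infinitely often or has a tail in a single $D+jv$. In both cases it is tame.

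A path of $\alpha$ that starts in $K$ can enter a cone only through its apex, and then it can never leave. So an infinite branch that meets a cone is tame. Conversely, a tame path of $H$ meets a cone. Indeed, it shares infinitely many tiles with a periodic path, which has a tail in $H$ because finitely many bonds leave $H$, and therefore has a tail in a cone.

\emph{There is no wild path in $H$.} Every infinite path of $H$ shares a tail with a branch, so suppose that some branch is wild. Keep its first step. Then build a branch $P$ tile by tile, always taking the leftmost move that extends to a wild branch. No prefix of $P$ meets a cone, so $P$ is wild. By construction, no wild branch with the same first step turns left from $P$.

By Lemmas~\ref{lem:both} and~\ref{lem:translate}, $P$ is bounded in at least one of the four directions. It is unbounded in another. After a rotation of the system, which preserves left turns, $P$ is bounded to the west and unbounded to the north. It then has a visible step on every level above $K$. Only finitely many of these point south, since among those the higher ones come earlier, by Lemma~\ref{lem:work}(a) with north and south exchanged. So there are two visible steps $i\neq j$ that point north and carry the same pair of types.

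Superpose $P_{\geq i}$ and $P_{\geq j}$ by a translation. They differ, since $P$ has no periodic tail. Exchanging $i$ and $j$ if necessary, we may assume that $Q=P_{\geq j}+(P_i-P_j)$ turns left from $P_{\geq i}$. As step $j$ is visible, $Q$ meets $\ell_i$ only in its first step, and Lemma~\ref{lem:work}(b) applies. If $Q$ stays in $W_i$, then $P_{<i}Q$ is a branch, and it is wild by Lemma~\ref{lem:translate}. If $Q$ returns to a later tile of $P$, follow $P_{<i}$, then $Q$ up to its first return, then the rest of $P$. This is again a wild branch. In both cases the new branch turns left from $P$, a contradiction.

\emph{Finitely many cones suffice.} Fix $x\in H\cap K$. Let $H_0$ be the assembly of the tiles reached from $x$ by paths of $H$ that meet no cone. Every infinite path of $H$ is tame and so meets a cone. By K\H{o}nig's lemma, $H_0$ is therefore finite. Each of the finitely many tiles of $H\setminus H_0$ that bind to $H_0$ lies in a cone; choose one for each. A path of $H$ from $x$ that leaves $H_0$ enters a chosen cone and stays there. Thus $H$ is the union of $H_0$ and finitely many cones, and it has complexity at most $2-r$.
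\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Here $\Pi=\Z v$ for some $v\neq0$. The assembly $\beta$ of Lemma~\ref{lem:domain} is a $\Pi$-piece, and $\alpha=\bigcup_{k\in\Z}(\beta+kv)$. By Lemma~\ref{lem:main}, $\beta$ has complexity at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aper}]
Here $\Pi=\{0\}$, so $\alpha$ itself is a $\{0\}$-piece. By Lemma~\ref{lem:main}, it has complexity at most $2$.
\end{proof}

\end{document}
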